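\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.35in, right=1.35in, top=.9in, bottom=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}
\newcommand{\RC}{R^{1C}}
\newcommand{\PM}{R^{PM}}

\begin{document}
\title{Ramsey numbers of path-matchings for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PM(p_1,\dots,p_r)$ be the least $n$ such that every $r$-coloring of the edges of $K_n$ has, for some $i$, a collection of disjoint nontrivial paths of color $i$ covering at least $p_i$ vertices. For $p_1\geq\dots\geq p_r\geq 2$, DeBiasio, Gy\'arf\'as and S\'ark\"ozy proved that
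\[
\PM(p_1,\dots,p_r)=p_1-(r-1)+\sum_{i=2}^r\ceiling{\frac{p_i}{3}}
\]
when $p_1\geq 2r-2$, and that this formula can fail otherwise. Hu and Wang recently settled further diagonal cases. We determine $\PM(p_1,\dots,p_r)$ for all $r$ and all $p_1,\dots,p_r$. It is the maximum of at most three explicit terms, except for four families of parameters where it is larger by one. In particular, the formula above holds if and only if at most $p_1-2$ of the numbers $p_2,\dots,p_r$ are divisible by 3.

The main step is a new bound for covering designs with unequal block sizes, proved by weighting pairs according to their position relative to the largest block. The same method answers two questions of DeBiasio, Gy\'arf\'as and S\'ark\"ozy on Ramsey numbers of 1-cores.
\end{abstract}

\section{Introduction}

Matchings are among the few graphs whose Ramsey numbers are known for any number of colors. The following classical result has no restriction on its parameters.

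\begin{theorem}[Cockayne, Lorimer \cite{CL}]\label{CL}
Let $r\geq 2$ and $p_1\geq\dots\geq p_r\geq 2$. The least $n$ such that every $r$-coloring of the edges of $K_n$ has, for some $i$, a matching of color $i$ on at least $p_i$ vertices is $p_1-(r-1)+\sum_{i=2}^r\ceiling{p_i/2}$.
\end{theorem}

We prove an equally complete result for \emph{path-matchings}, the graphs in which every component is a path with at least one edge. The \emph{order} of a graph is its number of vertices. Let $\PM(p_1,\dots,p_r)$ be the least $n$ such that every $r$-coloring of the edges of $K_n$ has, for some $i\in[r]$, a path-matching of color $i$ and order at least $p_i$. When all $p_i$ equal $p$ we write $\PM_r(p)$.

The case $r=2$ goes back to Burr and Roberts \cite{BR} and Faudree and Schelp \cite{FS}. The study of more colors was begun by DeBiasio, Gy\'arf\'as and S\'ark\"ozy \cite{DGS}. For $p_1\geq\dots\geq p_r$ put
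\[
S=p_1-(r-1)+\sum_{i=2}^r\ceiling{\frac{p_i}{3}}.
\]
Following \cite{DGS}, we call $S$ the \emph{standard value}. It is always a lower bound for $\PM(p_1,\dots,p_r)$.

\begin{theorem}[DeBiasio, Gy\'arf\'as, S\'ark\"ozy \cite{DGS}]\label{DGS}
Let $r\geq 3$ and $p_1\geq\dots\geq p_r\geq 2$. Then $\PM(p_1,\dots,p_r)=S$ whenever $p_1\geq 4$ and $p_1\geq 2r-3-\sum_{i=2}^r\left(3\ceiling{p_i/3}-p_i\right)$.
\end{theorem}

They showed that some hypothesis is needed, and in general they determined $\PM$ up to an additive error linear in $r$. They left the remaining cases open, singling out $\PM_r(p)$ for $p\equiv 0,2\pmod 3$ \cite[Problem 4.1]{DGS}. Part of this problem was solved recently. For an integer $x\geq 0$, let
\[
h(x)=\floor{\frac{1+\sqrt{8x+1}}{2}}+1,
\]
which is the least positive integer $n$ with $\binom n2>x$.

\begin{theorem}[Hu, Wang \cite{HW}]\label{HW}
If $\ell\geq 1$ and $r\geq 2$, then $\PM_r(3\ell+2)=(r+2)\ell+2$. If $\ell\geq 2$ and $r\geq\binom{4\ell}{2}$, then $\PM_r(3\ell)=r(\ell-1)+h(r)$.
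\end{theorem}

This leaves $\PM_r(3\ell)$ open when $r$ is between about $3\ell/2$ and $8\ell^2$, and it does not address unequal $p_i$. Our main result covers every case. To state it, let $s$ be the number of indices $i$ with $3\mid p_i$, and let $s_j$ be the number of such indices other than $j$. Set
\[
m_i=\ceiling{\frac{p_i}{3}}-1,\qquad M=\sum_{i=1}^r m_i,
\]
and define
\[
N_0=M+h(s),\qquad N_j=M-m_j+h\left(\binom{p_j-1}{2}+s_j\right)\quad\text{for } j\in[r].
\]
The four pairs
\[
(6,11),\quad(6,18),\quad(9,27),\quad(9,38)
\]
are called \emph{special}. A sequence $p_1\geq\dots\geq p_r$ is \emph{exceptional} if there is a number $a$ such that $(a,s)$ is special, at least two of the $p_i$ equal $a$, and $p_1\leq a+1$.

\begin{theorem}\label{main}
Let $r\geq 2$ and let $p_1\geq\dots\geq p_r\geq 2$ be integers. Then
\[
\PM(p_1,\dots,p_r)=\max\{N_0,N_1,\dots,N_r\},
\]
unless the sequence is exceptional, in which case $\PM(p_1,\dots,p_r)$ is larger by exactly one. The maximum is attained by $N_0$, by $N_1$, or by an $N_j$ with $p_j=p_1-1$ and $3\mid p_j$.
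\end{theorem}

The third possibility cannot be dropped. For the sequence $(7,6,3,\dots,3)$ with eleven 3's we have $N_0=N_1=9$ and $N_2=10$.

As a first consequence, the hypothesis of Theorem \ref{DGS} can be replaced by one that is both necessary and sufficient.

\begin{corollary}\label{standard}
Let $r\geq 2$ and $p_1\geq\dots\geq p_r\geq 2$. Then $\PM(p_1,\dots,p_r)=S$ if and only if at most $p_1-2$ of the numbers $p_2,\dots,p_r$ are divisible by $3$.
\end{corollary}

Thus $p_1\geq r+1$ always suffices, and the sequence $(r,3,\dots,3)$ shows that this is best possible for every $r\geq 3$. Corollary \ref{standard} also gives $\PM_r(p)$ whenever $3\nmid p$. The next corollary completes the solution of \cite[Problem 4.1]{DGS}; its second line is the formula of Hu and Wang.

\begin{corollary}\label{diagonal}
For all $\ell\geq 2$ and $r\geq 2$,
\[
\PM_r(3\ell)=\begin{cases}
(r-1)(\ell-1)+h\left(\binom{3\ell-1}{2}+r-1\right)&\text{if } r<\binom{4\ell}{2},\\[4pt]
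r(\ell-1)+h(r)&\text{if } r\geq\binom{4\ell}{2},
\end{cases}
\]
with exactly four exceptions:
\[
\PM_{11}(6)=18,\qquad \PM_{18}(6)=26,\qquad \PM_{27}(9)=64,\qquad \PM_{38}(9)=87.
\]
\end{corollary}

\section{Covering designs and 1-cores}\label{cover}

It was shown in \cite{DGS} that $\PM$ is a maximum of certain Ramsey numbers of covering designs (see Theorem \ref{reduction} below). These numbers are unknown in general, which was the apparent obstacle to a complete formula. In this section we prove an upper bound for them that is sharp wherever it matters for the maximum.

\subsection{Weighted pairs in covering designs}

A \emph{covering design} on a set $V$ is a list of subsets of $V$, called \emph{blocks}, such that every pair of points of $V$ lies in some block. For positive integers $p_1,\dots,p_r$, let $\RC(p_1,\dots,p_r)$ be the least $n$ such that there is no covering design $B_1,\dots,B_r$ on $n$ points with $|B_i|\leq p_i-1$ for all $i$. This is the Ramsey number of \emph{1-cores} (graphs without isolated vertices): in an edge coloring of $K_n$, take $B_i$ to be the set of vertices incident with color $i$.

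The usual Erd\H{o}s--Hanani count \cite{EH} compares $\sum_i\binom{|B_i|}{2}$ with $\binom n2$. It is used in \cite[Observation 2.3]{DGS} and is the main tool in \cite{HW}. It loses too much when large blocks are forced to overlap, so we refine it by weighting the pairs.

\begin{observation}\label{weights}
Let $B_1,\dots,B_r$ be a covering design on $V$ with $|B_i|=k_i$. Put $T=V\setminus B_1$, $t=|T|$ and $t_i=|B_i\cap T|$. Then for every $\lambda\geq 0$,
\begin{equation}\label{count}
k_1t+\lambda\binom t2\leq\sum_{i=2}^r\left(t_i(k_i-t_i)+\lambda\binom{t_i}{2}\right).
\end{equation}
\end{observation}

\begin{proof}
Give weight $1$ to each pair with exactly one point in $T$, weight $\lambda$ to each pair inside $T$, and weight $0$ to each pair inside $B_1$. The left side is the total weight, and the $i$th term on the right is the weight of the pairs in $B_i$.
\end{proof}

We will take $\lambda=0$, $1$ and $\frac12$. The corresponding estimates for a single block are as follows.

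\begin{fact}\label{block}
Let $b=3m+\rho$ with integers $m\geq 0$ and $\rho\in\{0,1,2\}$, and let $0\leq y\leq b$ be an integer.
\begin{enumerate}
\item $y(b-y)\leq\floor{b^2/4}\leq mb+\binom\rho2$. Moreover, $\floor{b^2/4}\leq mb$ unless $b\in\{2,5\}$.
\item $y(b-y)+\binom y2\leq\frac m2(9m+6\rho-3)+\binom\rho2$.
\item $y(b-y)+\frac12\binom y2\leq m\left(b+\rho-\frac12\right)+\binom\rho2$.
\end{enumerate}
\end{fact}

\begin{proof}
(i) For $b\geq 6$ we have $m\geq b/4$. For $b=0,1,\dots,5$ the values of $\floor{b^2/4}$ are $0,0,1,2,4,6$, and those of $mb$ are $0,0,0,3,4,5$.

(ii) The left side is at most $\binom b2$, which equals the right side.

(iii) Write $y=2m+e$. Four times the left side is
\[
y(4b-1-3y)=m(4b+4\rho-2)+e(4\rho-1-3e).
\]
For $\rho=0,1,2$ the last term is $-e(1+3e)$, $3e(1-e)$ and $e(7-3e)$, respectively. As $e$ is an integer, these are at most $0$, $0$ and $4$.
\end{proof}

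\subsection{Ramsey numbers of 1-cores}

The definitions of $m_i$, $M$, $s$, $s_j$ and $N_j$ make sense when some $p_i$ equal $1$, and we allow this in the main result of the section.

\begin{theorem}\label{core}
Let $r\geq 2$ and $p_1\geq\dots\geq p_r\geq 1$. Then
\[
\RC(p_1,\dots,p_r)\leq N_1,
\]
unless $p_1=p_2$ and $(p_1,s)$ is special, in which case $\RC(p_1,\dots,p_r)\leq N_1+1$.
\end{theorem}

\begin{proof}
Write $k_i=p_i-1=3m_i+\rho_i$ with $\rho_i\in\{0,1,2\}$, and put
\[
k=k_1,\qquad d_i=k-k_i\geq 0,\qquad C=\sum_{i=2}^r m_i.
\]
Since $\binom{\rho_i}{2}$ is $1$ if $3\mid p_i$ and $0$ otherwise, we have $s_1=\sum_{i=2}^r\binom{\rho_i}{2}$.

Suppose there is a covering design $B_1,\dots,B_r$ with $|B_i|\leq k_i$ on $n\in\{N_1,N_1+1\}$ points. Write $n=k+u+C$ and let
\[
\Delta=\binom k2+s_1-\binom{k+u}{2}=s_1-ku-\binom u2.
\]
If $n=N_1$, then $k+u=h\big(\binom k2+s_1\big)$, so $u\geq 1$ and $\Delta\leq-1$. If $n=N_1+1$, then $u\geq 2$ and $\Delta\leq-2$. It therefore suffices to show that $\Delta=-1$, that $p_1=p_2$, and that $(p_1,s)$ is special.

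As $n>k$, we may enlarge the blocks so that $|B_i|=k_i$ for all $i$. We apply Observation \ref{weights}, where now $t=u+C$.

\begin{claim}\label{c1}
$C\geq 1$ and $2\leq u\leq C+2$.
\end{claim}

\begin{proof}
Taking $\lambda=0$ in \eqref{count} and using Fact \ref{block}(i) gives $k(u+C)\leq kC+s_1$. Hence $\Delta\geq-\binom u2$, and so $u\geq 2$.

Next take $\lambda=1$. The left side of \eqref{count} is
\[
ku+\binom u2+\frac C2(2k+2u+C-1).
\]
Bounding the right side by Fact \ref{block}(ii) and substituting $k=3m_i+\rho_i+d_i$, we get
\begin{align}
2\Delta&\geq\sum_{i=2}^r m_i\big(2k+2u+C-1-(9m_i+6\rho_i-3)\big)\notag\\
&=\sum_{i=2}^r m_i\big(2u+C+2-3m_i-4\rho_i+2d_i\big).\label{one}
\end{align}
Since $m_i\leq C$, $\rho_i\leq 2$ and $d_i\geq 0$ for $i\geq 2$, it follows that $\Delta\geq C(u-C-3)$. As $\Delta<0$, we have $C\geq 1$ and $u\leq C+2$.
\end{proof}

\begin{claim}\label{c2}
$C\leq 2$ and $\Delta=-1$. Moreover, $k_i=k$ and $\rho_i=2$ for every $i\geq 2$ with $m_i\geq 1$.
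\end{claim}

\begin{proof}
Let $D=\sum_{i=2}^r m_i(2-\rho_i+d_i)$, which is a sum of nonnegative integers. Take $\lambda=\frac12$ in \eqref{count}, apply Fact \ref{block}(iii), and multiply by $4$ to obtain
\[
4kt+t(t-1)\leq\sum_{i=2}^r m_i(4k_i+4\rho_i-2)+4s_1=4kC+6C-4D+4s_1.
\]
Since $t(t-1)=u(u-1)+C(2u+C-1)$, this rearranges to
\begin{equation}\label{half}
4\Delta\geq\varphi(u)+4D,\qquad\text{where }\ \varphi(u)=C(2u+C-7)-u(u-1).
\end{equation}
The function $\varphi$ is concave, so by Claim \ref{c1}, $\varphi(u)$ is at least the smaller of
\[
\varphi(2)=C(C-3)-2\qquad\text{and}\qquad\varphi(C+2)=2C(C-3)-2.
\]
If $C\geq 3$, then \eqref{half} gives $4\Delta\geq-2$, contrary to $\Delta\leq-1$. So $C\in\{1,2\}$, and \eqref{half} gives $4\Delta\geq-6+4D$. This forces $\Delta=-1$ and $D=0$, and the claim follows.
\end{proof}

Since $C\geq 1$ we have $m_2\geq 1$. By Claim \ref{c2}, $k_2=k$, $\rho_2=2$ and $m_2\leq 2$, so $p_1=p_2\in\{6,9\}$. Also $2\leq u\leq 4$, and $\Delta=-1$ means that
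\[
s=s_1+1=ku+\binom u2.
\]

\textbf{Case 1} ($k=5$). If $u=4$, then $C=2$ by Claim \ref{c1}. Every $i\geq 2$ with $m_i\geq 1$ has $m_i=1$, $\rho_i=2$ and $d_i=0$, so \eqref{one} gives $2\Delta\geq 2$, a contradiction. Thus $u\in\{2,3\}$ and $s\in\{11,18\}$.

\textbf{Case 2} ($k=8$). Here $C=m_2=2$, so $k_i=\rho_i$ for all $i\geq 3$. Suppose $u=2$, so that $n=12$ and $s=17$. Then $|B_1\cap B_2|\geq 4$, so $B_1$ and $B_2$ together cover at most $28+28-6=50$ pairs. The other blocks cover at most $s-2=15$ pairs. This is impossible, as $\binom{12}{2}=66$. Thus $u\in\{3,4\}$ and $s\in\{27,38\}$.

In both cases $(p_1,s)$ is special.
\end{proof}

In \cite[Question 4.2]{DGS} it is asked whether $\RC(p_1,\dots,p_r)\leq S$ when no $p_i$ is divisible by 3, and whether the same holds when every $p_i$ is at least 4. Both answers are positive. In the proof we use the bound $\RC(6,\dots,6)\leq r+5$ for $r\geq 2$ colors \cite[Proposition 3.9]{DGS}.

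\begin{proposition}\label{questions}
Let $r\geq 2$ and $p_1\geq\dots\geq p_r\geq 2$.
\begin{enumerate}
\item If $s_1\leq p_1-2$, in particular if no $p_i$ is divisible by $3$, then $\RC(p_1,\dots,p_r)\leq S$.
\item If $p_r\geq 4$, then $\RC(p_1,\dots,p_r)\leq S$.
\item If $p_r\geq 4$ and $p_1\geq 10$, then $\RC(p_1,\dots,p_r)<S$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation $k_i$, $k$ and $C$ from the previous proof, so $S=k+1+C$.

(i) We have $N_1=C+h\big(\binom k2+s_1\big)$ and $\binom{k+1}{2}=\binom k2+k$. Hence, for any sequence,
\begin{equation}\label{NS}
N_1\geq S,\quad\text{with equality if and only if } s_1\leq p_1-2.
\end{equation}
If $s_1\leq p_1-2$, then $s<p_1$, so $(p_1,s)$ is not special. Now apply Theorem \ref{core}.

(ii) If $k=5$, then $S=r+5$ and $\RC(p_1,\dots,p_r)\leq\RC(6,\dots,6)\leq S$. Let $k\neq 5$. Since $3\leq k_i\leq k$, we have $\floor{k_i^2/4}\leq m_ik$ for all $i$. This is Fact \ref{block}(i) if $k_i\neq 5$, and it reads $6\leq k$ if $k_i=5$. A covering design on $S$ points with block sizes $k_i$ would then give $k(C+1)\leq kC$, by \eqref{count} with $\lambda=0$. This is a contradiction.

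(iii) Now $k\geq 9$, and $\floor{k_i^2/4}<m_ik$ for all $i$. Indeed, the left side is at most $6$ if $m_i=1$ and at most $16$ if $m_i=2$, while $m_i>k_i/4$ if $m_i\geq 3$. A covering design on $S-1$ points with block sizes $k_i$ would give $kC<kC$ in the same way.
\end{proof}

\section{Monochromatic path-matchings}

\subsection{From 1-cores to path-matchings}

The following reduction was derived in \cite{DGS} from a factor theorem of Las Vergnas \cite{LV}. It is the only outside result needed for Theorem \ref{main}.

\begin{theorem}[{\cite[Theorem 3.3]{DGS}}]\label{reduction}
For $r\geq 2$ and $p_1,\dots,p_r\geq 2$,
\[
\PM(p_1,\dots,p_r)=\max\left(\RC(p_1-3x_1,\dots,p_r-3x_r)+\sum_{i=1}^r x_i\right),
\]
where the maximum is over all integers $x_1,\dots,x_r$ with $0\leq x_i<p_i/3$.
\end{theorem}

All of our lower bounds come from the next construction, a special case of \cite[Example 3.4]{DGS}.

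\begin{example}\label{example}
Let $J\subseteq[r]$, let $Y$ be a set, and for $j\in J$ let $B_j\subseteq Y$ with $|B_j|\leq p_j-1$. Suppose that the number of pairs of $Y$ lying in no $B_j$ is at most the number of indices $i\notin J$ with $3\mid p_i$. Then
\[
\PM(p_1,\dots,p_r)>|Y|+\sum_{i\notin J}m_i.
\]
\end{example}

\begin{proof}
Give each pair of $Y$ that lies in some $B_j$ one such color $j$. Give the other pairs of $Y$ distinct colors $i\notin J$ with $3\mid p_i$. For each $i\notin J$ add a set $X_i$ of $m_i$ new vertices, and color each new edge with the largest $i$ for which it meets $X_i$.

For $j\in J$, all edges of color $j$ lie in $B_j$. For $i\notin J$, the edges of a path-matching that meet $X_i$ cover at most $3m_i\leq p_i-1$ vertices. There is at most one further edge of color $i$, and if there is one, then $3m_i+2=p_i-1$. So no color $i$ has a path-matching of order at least $p_i$.
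\end{proof}

The bounds $S$ and $N_0$ were obtained in this way in \cite{DGS}. The choice $|J|=1$ leads to $N_j$, and an instance of it appears in \cite[Remark 2.6]{HW}. The exceptional sequences come from $|J|=2$.

\subsection{The proof of Theorem \ref{main}}

We first compare the terms $N_j$ with one another. Fix $s\geq 0$. For an integer $p\geq 1$ write $p-1=3m+\rho$ with $\rho\in\{0,1,2\}$, and define
\[
F(p)=h\left(s+\binom{p-1}{2}-\binom\rho2\right)-m,\qquad \gamma_z(p)=m(4m+3\rho-1-z).
\]
Then $\gamma_z(1)=0$ and
\begin{equation}\label{NF}
N_0=M+F(1),\qquad N_j=M+F(p_j)\quad\text{for } j\in[r].
\end{equation}

\begin{fact}\label{compare}
Let $z\geq 1$ and $p\geq q\geq 1$ be integers.
\begin{enumerate}
\item $F(p)>z$ if and only if $\binom z2\leq s+\gamma_z(p)$.
\item Suppose that $3\nmid q$ or $p\neq q+1$. Then $\gamma_z(q)\leq\max\{0,\gamma_z(p)\}$ and $F(q)\leq\max\{F(1),F(p)\}$.
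\item If $(a,s)$ is special, then $\max\{F(1),F(a+1)\}\leq F(a)$, and $F(a)<F(p)$ whenever $p\geq a+2$.
\end{enumerate}
\end{fact}

\begin{proof}
(i) By the definition of $h$, we have $F(p)>z$ if and only if
\[
\binom{z+m}{2}\leq s+\binom{p-1}{2}-\binom\rho2=s+\frac m2(9m+6\rho-3).
\]
Now use $\binom{z+m}{2}=\binom z2+\frac m2(2z+m-1)$.

(ii) Write $p-1=3m+\rho$ and $q-1=3m'+\rho'$ with $\rho,\rho'\in\{0,1,2\}$. Then $m'\leq m$. Also $4m'+3\rho'\leq 4m+3\rho$, unless $m=m'+1$, $\rho'=2$ and $\rho=0$, which is the excluded case. So if $\gamma_z(q)>0$, then both factors of $\gamma_z(q)$ are positive and at most the corresponding factors of $\gamma_z(p)$. This proves the first inequality.

For the second, take $z=\max\{F(1),F(p)\}$. By (i), $\binom z2>s+\max\{0,\gamma_z(p)\}\geq s+\gamma_z(q)$, and hence $F(q)\leq z$.

(iii) With $z=F(a)$, direct calculation gives the following values.
\begin{equation}\label{table}
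\begin{array}{cc|cccc}
a&s&z=F(a)&\binom z2-s&\gamma_z(a+1)&\gamma_z(a+2)\\[2pt]\hline
6&11&6&4&2&8\\
6&18&7&3&0&6\\
9&27&9&9&6&15\\
9&38&10&7&3&12
\end{array}
\end{equation}
In each row $\max\{0,\gamma_z(a+1)\}<\binom z2-s\leq\gamma_z(a+2)$. By (ii), $\gamma_z(p)\geq\gamma_z(a+2)$ for all $p\geq a+2$. Both assertions now follow from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=\max\{N_0,\dots,N_r\}$. Apply Fact \ref{compare}(ii) with $p=p_1$ and $q=p_j$. By \eqref{NF}, we get $N_j\leq\max\{N_0,N_1\}$ unless $p_j=p_1-1$ and $3\mid p_j$. This proves the last sentence of the theorem.

\textbf{Lower bound.} Example \ref{example} with $J=\emptyset$ and $|Y|=h(s)-1$ gives $\PM(p_1,\dots,p_r)\geq N_0$. For $j\in[r]$, take $J=\{j\}$ and
\[
|Y|=h\left(\binom{p_j-1}{2}+s_j\right)-1\geq p_j-1=|B_j|.
\]
At most $s_j$ pairs of $Y$ are not in $B_j$, so $\PM(p_1,\dots,p_r)\geq N_j$.

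Now let the sequence be exceptional, with special pair $(a,s)$. Then $p_1\in\{a,a+1\}$, so the first paragraph and Fact \ref{compare}(iii) give $N=M+F(a)$. Let $J$ consist of two indices $j$ with $p_j=a$. For $s=11,18,27,38$ take $|Y|=8,9,13,14$, respectively, and let the two blocks be sets of size $a-1$ whose union is $Y$. The number of pairs in neither block is $(|Y|-a+1)^2=s-2$. So Example \ref{example} and \eqref{table} give
\[
\PM(p_1,\dots,p_r)>|Y|+M-2\left(\frac a3-1\right)=M+F(a)=N.
\]

\textbf{Upper bound.} We bound each term of the maximum in Theorem \ref{reduction}. Fix integers $0\leq x_i<p_i/3$, and put $q_i=p_i-3x_i$ and $q=\max_i q_i$. Passing from $(p_i)$ to $(q_i)$ leaves $s$ unchanged and decreases $M$ by $\sum_i x_i$. Thus Theorem \ref{core}, applied to the $q_i$ in decreasing order, gives
\begin{equation}\label{upper}
\RC(q_1,\dots,q_r)+\sum_{i=1}^r x_i\leq M+F(q)+\delta.
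\end{equation}
Here $\delta=1$ if $(q,s)$ is special and at least two of the $q_i$ equal $q$, and $\delta=0$ otherwise.

We claim that $M+F(q)\leq N$. If $p_1\leq q+1$, then every $j$ with $q_j=q$ has $x_j=0$, so $M+F(q)=N_j$ for such a $j$. If $p_1\geq q+2$, then $M+F(q)\leq\max\{N_0,N_1\}$ by Fact \ref{compare}(ii). This proves the claim, so the right side of \eqref{upper} is always at most $N+1$.

Suppose it equals $N+1$. Then $\delta=1$ and $M+F(q)=N\geq M+F(p_1)$, so $p_1\leq q+1$ by Fact \ref{compare}(iii). Every index $i$ with $q_i=q$ therefore has $p_i=q$. As there are at least two such indices, the sequence $p_1,\dots,p_r$ is exceptional. This completes the proof.
\end{proof}

\subsection{The standard value and the diagonal case}

\begin{proof}[Proof of Corollary \ref{standard}]
If $s_1\geq p_1-1$, then $\PM(p_1,\dots,p_r)\geq N_1>S$ by \eqref{NS}.

Suppose $s_1\leq p_1-2$. Then $N_1=S$. Also $s<p_1$, so the sequence is not exceptional. Write $p_1-1=3m+\rho$ with $\rho\in\{0,1,2\}$, and let $z=F(p_1)=S-M=2m+\rho+1$. By Fact \ref{compare}(i) we have $\binom z2>s+\gamma_z(p_1)$, where
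\[
\gamma_z(p_1)=2m(m+\rho-1)\geq 0.
\]
Hence $\binom z2>s$, that is, $F(1)\leq z$. If $3\mid p_1-1$, then $\rho=0$, $m\geq 1$ and
\[
\gamma_z(p_1-1)=(m-1)(4m+1-z)=2m(m-1)=\gamma_z(p_1),
\]
so $F(p_1-1)\leq z$ as well. By Theorem \ref{main}, $\PM(p_1,\dots,p_r)=M+z=S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diagonal}]
Here $s=r$ and $M=r(\ell-1)$, and the two expressions in the statement are $N_1$ and $N_0$, respectively. We compare them using Fact \ref{compare}(i) and
\[
\gamma_z(3\ell)=(\ell-1)(4\ell+1-z).
\]
If $r<\binom{4\ell}{2}$, take $z=h(r)-1<4\ell$. Then $\binom z2\leq r\leq r+\gamma_z(3\ell)$, so $F(3\ell)\geq h(r)$ and $N_1\geq N_0$. If $r\geq\binom{4\ell}{2}$, take $z=h(r)\geq 4\ell+1$. Then $\binom z2>r\geq r+\gamma_z(3\ell)$, so $N_1\leq N_0$.

The sequence is exceptional exactly when $(3\ell,r)$ is special. The value is then $M+F(3\ell)+1$, which can be read from \eqref{table}.
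\end{proof}

\section{Conclusion}

Theorem \ref{main} determines every Ramsey number of path-matchings. The maximum in Theorem \ref{reduction} ranges over all covering designs, but it is always attained by a design with at most two blocks of size greater than 2. Two such blocks are needed only for the exceptional sequences.

The numbers $\RC(p_1,\dots,p_r)$ themselves remain unknown in general. In \cite[Question 4.3]{DGS} it is asked when they equal $\PM(p_1,\dots,p_r)$. By Proposition \ref{questions}(iii), this never happens if $p_r\geq 4$ and $p_1\geq 10$. The number 10 cannot be lowered: three blocks of size 8 cover all pairs of 12 points, so $\RC(9,9,9)=\PM(9,9,9)=13$. We have not attempted a full classification.

Finally, the two-color results of \cite{BR,FS} concern linear forests with prescribed components, whereas we prescribe only the order. Our theorem gives lower bounds for the multicolor Ramsey numbers of such forests. A natural next case is that of disjoint paths on three vertices, for which partial results are given in \cite{ZCC}.

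\begin{problem}
Determine the Ramsey number $R(n_1P_3,\dots,n_rP_3)$ for all $r$ and all $n_1,\dots,n_r$.
\end{problem}

\begin{thebibliography}{9}

\bibitem{BR} S. A. Burr, J. A. Roberts, On Ramsey numbers for linear forests, \emph{Discrete Math.} 8 (1974), 245--250.

\bibitem{CL} E. J. Cockayne, P. J. Lorimer, The Ramsey number for stripes, \emph{J. Austral. Math. Soc.} 19 (1975), 252--256.

\bibitem{DGS} L. DeBiasio, A. Gy\'arf\'as, G. N. S\'ark\"ozy, Ramsey numbers of path-matchings, covering designs, and 1-cores, \emph{J. Combin. Theory Ser. B} 146 (2021), 124--140. Statement numbers refer to arXiv:1909.01920.

\bibitem{EH} P. Erd\H{o}s, H. Hanani, On a limit theorem in combinatorial analysis, \emph{Publ. Math. Debrecen} 10 (1963), 10--13.

\bibitem{FS} R. J. Faudree, R. H. Schelp, Ramsey numbers for all linear forests, \emph{Discrete Math.} 16 (1976), 149--155.

\bibitem{HW} A. Hu, Y. Wang, A problem on path-matching Ramsey numbers, arXiv:2612.46101.

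\bibitem{LV} M. Las Vergnas, An extension of Tutte's 1-factor theorem, \emph{Discrete Math.} 23 (1978), 241--255.

\bibitem{ZCC} Y. Zhang, Q. Chen, Y. Chen, Ramsey numbers and Gallai--Ramsey numbers of disjoint unions of cherries, arXiv:2605.02793.

\end{thebibliography}

\end{document}
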